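# Selling privacy with correlated costs: a short proof by drawing the sample first

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischer and Lyu gave a mechanism for buying private data whose privacy cost is correlated with the data. Their main theorem says that it is Bayesian incentive compatible, individually rational, $O(1/\varepsilon)$-accurate, perfectly data private and $\varepsilon$-differentially private. We give a half-page proof that treats continuous and discrete costs together and quotes no lemma about privacy or mechanism design. The idea is to draw the set of participants before looking at the database. The costs then drop out of the privacy analysis, and changing one record amounts to shifting two noise variables.

## 1. Previous work and what is new

Ghosh and Roth [GR] proved an impossibility result for direct mechanisms when privacy costs are unbounded and may reveal the data. Fleischer and Lyu [FL] avoided it by assuming that each type of player has a known cost distribution, and by offering a contract that every type accepts with the same probability. The result they call their main theorem is [FL, Theorem 3.9]; numbering refers to the arXiv version.

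To my knowledge, theirs is the only detailed proof. Later accounts [PR, NVX, P, ZBL] describe the contract or restate its guarantees. The original proof is elementary, but it has several separate parts:

- an independence argument for perfect data privacy (Lemma 3.1);
- a privacy proof for the estimate, which integrates over the other players' costs and compares two possibly different sets of participants (Lemma 3.5);
- a second privacy proof for the payments, which splits each payment into an atom at zero and a Laplace part (Lemma 3.6);
- two quoted results used in both privacy proofs, on post-processing and on the Laplace mechanism (Lemmas 3.3 and 3.4);
- short calculations for incentives and accuracy (Lemmas 3.2 and 3.7);
- a second pass through all five of their own lemmas for discrete costs, which is left to similar arguments (Section 3.1).

**What is new.** We generate a run in a different order, so that the set of participants is *the same on every database*. Perfect data privacy can be read off from this description. One shift of the noise replaces both differential privacy proofs and both quoted results, and discrete costs need no second pass. The same argument gives privacy for vectors of outputs, where the original lemmas treat one coordinate at a time. Section 4 shows that two stronger readings of the theorem fail for the original mechanism, and gives a small modification achieving each.

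The mechanism, the equal-acceptance idea, and the incentive and variance calculations are those of [FL]. The tools are standard. Shifting Laplace noise goes back to [DMNS] and is the basis of coupling and randomness-alignment proofs [BGGHS, ZK]. Coupling the samples of two runs is familiar from privacy amplification [BBG].

## 2. The mechanism and the theorem

There are $n$ players. Player $i$ has a type $D_i\in[h]$, which can be verified with her permission, and a private cost $v_i$. Given the database $D$, the costs are independent and $v_i\sim F_{D_i}$. The distribution functions $F_1,\dots,F_h$ are public and otherwise arbitrary. The goal is to estimate $n_1=|\{i:D_i=1\}|$. Fix $\varepsilon>0$ and $c\in(0,1)$.

**Contracts.** Each player is offered a list of prices $(\alpha_1,\dots,\alpha_h)$, meaning: "if you accept and your type is $j$, your expected payment is $\varepsilon\alpha_j$." The price $\alpha_j$ solves $F_j(\alpha_j)=c$.

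If no solution is available, the mechanism takes two prices with $F_j(\alpha_j^-)<c<F_j(\alpha_j^+)$. Independently for each player, it lists one of them at random, with probabilities chosen so that $\mathbb E F_j(\alpha_j)=c$. This covers both the discrete and the oracle versions in [FL].

Let $a_i$ be the price that player $i$'s contract lists for her own type. She *decides truthfully* if she accepts exactly when $v_i\le a_i$. By construction,

$$\text{truthful players accept independently, each with probability } c, \text{ whatever their types.}\tag{1}$$

**Outputs.** Let $W$ be the set of players who accept. The mechanism reads their types and computes $m=|\{i\in W:D_i=1\}|$. Let $\gamma$ be the largest possible price minus the smallest. Let $Z_0,\dots,Z_n$ be independent with density $\frac12e^{-|z|}$, which has mean $0$ and variance $2$. The estimate and payments are

$$
\hat s=\operatorname{clip}_{[0,n]}\Big(\frac{m+Z_0/\varepsilon}{c}\Big),
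\qquad
p_i=\begin{cases}\varepsilon a_i+\gamma Z_i,& i\in W,\\ 0,& i\notin W.\end{cases}
\tag{2}
$$

This is Mechanism 1 of [FL].

**Learning and utility.** The mechanism's *view* consists of $W$, the types and contracts of the players in $W$, and the noise $Z$. It has a prior under which the types are independent. It *learns about* player $i$ if its posterior for $D_i$ given the view, computed assuming truthful play, differs from the prior. (Independence of the prior and omission of rejected random contracts are implicit in [FL]. Section 4 shows that the theorem fails without either.)

A player's utility is her payment, minus $\varepsilon v_i$ if the mechanism reads or learns about her type.

**Differential privacy.** An output $O$ is *$\eta$-private for player $i$* if

$$\Pr\nolimits_D[O\in E]\le e^{\eta}\Pr\nolimits_{D'}[O\in E]$$

for all measurable $E$ and all $D,D'$ that differ only in entry $i$. As in [FL], players are truthful, and each probability is over the mechanism's coins and over costs drawn according to the respective database.

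**Theorem.** *The mechanism has the following properties.*

1. **Perfect data privacy.** *Under truthful play, every player $i$ it learns about has expected payment at least $\varepsilon v_i$.*
2. **Bayesian incentive compatibility and ex-interim individual rationality.** *For every type and cost, deciding truthfully maximizes a player's expected utility, and that utility is nonnegative.*
3. **Differential privacy.** *For every $i$, both $(\hat s,p_{-i})$ and the whole payment vector $p$ are $\varepsilon$-private for player $i$, where $p_{-i}$ lists the other players' payments. In particular, the estimate and the payments are each $\varepsilon$-differentially private. The pair $(\hat s,p)$ is $2\varepsilon$-private for every player.*
4. **Accuracy.** *Under truthful play, $\Pr[|\hat s-n_1|\ge\sqrt3\,\sigma]\le\frac13$, where*
$$\sigma^2=\frac{n_1(1-c)}{c}+\frac{2}{\varepsilon^2c^2}.$$
*If $c\ge\frac12$ and $nc(1-c)\le2/\varepsilon^2$, then $\sqrt3\,\sigma<7/\varepsilon$. The choice $c=\max\{\frac12,\,1-\frac{2}{n\varepsilon^2}\}$ meets both conditions for all $n$ and $\varepsilon$.*

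## 3. Proof

By (1), for every $D$ the following procedure generates the view with its correct distribution.

> (a) Put each player in $W$ independently with probability $c$, without looking at $D$.
>
> (b) For each $i\in W$, read $D_i$ and independently draw her contract, conditioned on a player of that type accepting it. (For a deterministic contract there is nothing to draw.)
>
> (c) Draw $Z$.

**Parts 1 and 2.** The procedure never reads $D_i$ when $i\notin W$. So the likelihood of such a view does not depend on $D_i$, and since the prior is independent, the posterior of $D_i$ equals its prior. Rejecting therefore gives utility $0$, while accepting gives expected utility $\varepsilon(a_i-v_i)$. The truthful decision takes the larger of the two, which proves part 2. The mechanism learns only about players who accept, and under truthful play their expected payment is $\varepsilon a_i\ge\varepsilon v_i$. This proves part 1.

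**Part 3.** Let $D,D'$ differ only in entry $i$, and use primes for the run on $D'$. Perform (a) and (b) for both databases with the same $W$ and the same contracts for all players other than $i$, and condition on the results. By (2), the output on $D$ with noise $Z$ equals the output on $D'$ with noise $Z+\delta$, where

$$\delta_0=\varepsilon(m-m'),\qquad \delta_i=\varepsilon(a_i-a_i')/\gamma,$$

and all other coordinates are $0$. (Take $\delta_i=0$ if $i\notin W$ or $\gamma=0$.) Since $|m-m'|\le1$ and any two prices differ by at most $\gamma$, we have $|\delta_0|,|\delta_i|\le\varepsilon$.

Shifting one coordinate of $Z$ by $t$ multiplies its density, and hence the probability of any event, by at most $e^{|t|}$, because $e^{-|z-t|}\le e^{|t|}e^{-|z|}$. Now $(\hat s,p_{-i})$ does not involve $Z_i$, and $p$ does not involve $Z_0$. Each therefore needs one shift, costing a factor $e^{\varepsilon}$, while $(\hat s,p)$ needs two. Averaging over (a) and (b) proves part 3.

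**Part 4.** By (a), $m\sim\mathrm{Bin}(n_1,c)$, so $(m+Z_0/\varepsilon)/c$ has mean $n_1$ and variance $\sigma^2$. Clipping cannot increase its distance from $n_1\in[0,n]$, and Chebyshev's inequality gives the probability bound. Under the conditions on $c$, we have $3\sigma^2\le 12/(\varepsilon c)^2\le48/\varepsilon^2<(7/\varepsilon)^2$. $\blacksquare$

## 4. The limits of the statement

The proof is complete. These remarks show that our conventions give up nothing that holds in general for the original mechanism.

**Publishing the estimate and all payments together.** The original lemmas prove $\varepsilon$-privacy for $\hat s$ and for each $p_i$ separately. For the pair $(\hat s,p)$, the bound $2\varepsilon$ cannot be improved. Take $n=1$, $h=2$ and deterministic prices $0<\alpha_1<\alpha_2$. The event $\{\hat s=0,\ p_1\ge\varepsilon\alpha_2\}$ has probability

- $c\,\Pr[Z_0\le0]\Pr[Z_1\ge0]=c/4$ for type 2;
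- $c\,\Pr[Z_0\le-\varepsilon]\Pr[Z_1\ge\varepsilon]=ce^{-2\varepsilon}/4$ for type 1.

To make the pair $\varepsilon$-private, replace $Z$ by $2Z$ in (2). The shifts are halved, and parts 1 and 2 are unchanged. Under the same conditions on $c$, the variance is at most $40/\varepsilon^2$, so the accuracy bound becomes $11/\varepsilon$. All five properties are thus attainable under the joint reading too.

**Rejected random contracts.** If the mechanism sees which random contract a player rejected, perfect data privacy can fail. Let $c=3/4$ and let all costs lie in $\{1,2\}$, with $F_1(1)=1/2$ and $F_2(1)=3/4$. The contract is $(1,1)$ or $(2,1)$ with equal probability. A player who rejects $(2,1)$ must have type 2, yet she is paid nothing.

This can be avoided by moving the coin to the player. Offer the deterministic prices $\alpha_j=\min\{v:F_j(v)\ge c\}$. For $v\sim F_j$,

$$\Pr[v<\alpha_j]\le c\le\Pr[v\le\alpha_j].$$

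A player with $v_i=a_i$ is indifferent, so let her break the tie with a private coin whose bias makes (1) hold. Section 3 applies word for word to this mixed equilibrium, and the view now contains everything the mechanism sees.

**Independence of the prior.** Suppose the prior says that $D_1=D_2$, with the common value uncertain. If player 1 accepts and player 2 rejects, the mechanism learns $D_2$ without paying player 2. So part 1 fails for general correlated priors.

**The lower bound on $c$.** The condition $nc(1-c)\le2/\varepsilon^2$ from [FL] also holds as $c\to0$. In that limit $\hat s\in\{0,n\}$ with probability tending to $1$, so the error is $n/2$ when $n_1=n/2$. Some lower bound on $c$ is therefore needed. The explicit choice $c=\frac12\big(1+\sqrt{1-8/(n\varepsilon^2)}\big)$ in [FL] meets both of our conditions.

## Appendix. The payment bounds

Separately from the main theorem, [FL, Theorems 4.3, 4.6, 4.8] compare the expected payment with three benchmarks, one type at a time, with ratios $2$, $2$ and $2r$. For completeness we give short proofs with ratios $2$, $1$ and $r$. No new method is claimed here. The first argument is condensed from [FL]. The second combines Myerson's payment identity [M] with the ex ante relaxation, as used for procurement in [BH].

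Consider $n$ players with independent nonnegative costs from $F$. Let $c=w/n$ for an integer $0<w<n$, and measure payments in units of $\varepsilon$. Let $\alpha$ be the highest price offered. As in [FL, Section 4], it either solves $F(\alpha)=c$ or is the least value with $F(\alpha)>c$. Thus $\Pr[v<\alpha]\le c$, and the expected total payment $P$ is at most $w\alpha$.

**The envy-free benchmark** is $w\,\mathbb E v_{(w+1)}$, where $v_{(w+1)}$ is the $(w+1)$-st smallest cost. The number of costs below $\alpha$ is $\mathrm{Bin}(n,q)$ with $nq\le w$. This distribution has a median at most $\lceil nq\rceil$ [KB]. Hence $\Pr[v_{(w+1)}\ge\alpha]\ge\frac12$, and $P\le2w\,\mathbb E v_{(w+1)}$.

**The Bayesian benchmark** $\mathrm{OPT}$ is the least expected payment of a Bayesian incentive compatible, interim individually rational mechanism that buys from $w$ players. As in [FL], let $F$ have a positive, piecewise continuous density $f$ on $[a,b]$. Put $H(q)=qF^{-1}(q)$, so that $P=nH(c)$. Let $G$ be the greatest convex function below $H$. We claim that $\mathrm{OPT}\ge nG(c)$.

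Fix a player in such a mechanism. Let $x(v)$ be her probability of selling and $\pi(v)$ her expected payment when she reports $v$. Her utility

$$u(v)=\pi(v)-vx(v)=\max_t\,\big(\pi(t)-vx(t)\big)$$

is convex and Lipschitz, with subgradient $-x(v)$, and $u(b)\ge0$. So $x$ is nonincreasing and $u(v)\ge\int_v^b x(t)\,dt$. Choose a random $R\in[a,b]$ with $\Pr[R>t]=x(t)$ for almost every $t\in[a,b]$. Then, for almost every $v$,

$$\pi(v)\ge vx(v)+\int_v^b x(t)\,dt=\mathbb E\big[R\,\mathbf 1_{R>v}\big].$$

Averaging over $v$ and applying Jensen's inequality gives

$$\mathbb E\pi(v)\ge\mathbb E H(F(R))\ge G(\mathbb E F(R))=G(\mathbb E x(v)).$$

The players' selling probabilities $\mathbb E x(v)$ average to $c$, so summing and using convexity proves the claim.

If $F$ is *anti-regular*, meaning that $v+F(v)/f(v)=H'(F(v))$ is increasing, then $G=H$ and $P\le\mathrm{OPT}$.

The third bound in [FL] assumes that $F^{-1}(q_2)\le rF^{-1}(q_1)$, with $r>1$, for every maximal interval $(q_1,q_2)$ on which $G<H$. If $c$ lies in no such interval, again $P\le\mathrm{OPT}$. Otherwise $G$ is linear on that interval and equals $H$ at its endpoints, so $G(c)\ge cF^{-1}(q_1)\ge H(c)/r$. Hence $P\le r\cdot\mathrm{OPT}$.
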